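\documentclass[12pt,fleqn]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\Had}{\mathrm{Had}}
\DeclareMathOperator{\supp}{supp}

\title{Chiral Subalgebras in 2d pAQFT from Null Averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
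We give a short proof of the theorem of Crawford, Rejzner and Vicedo that the classical and quantum chiral algebras of the massless scalar field embed naturally into the algebras of the full theory, on every two-dimensional globally hyperbolic spacetime. The embedding is obtained by averaging the chiral current along null geodesics, in coordinates given by the flow of one vector field. No conformal embedding into a flat model is needed, planar and cylindrical spacetimes are treated together, and independence of the Cauchy surface is built in. The proof applies both to the microcausal functionals of the original statement and to the equicausal functionals, on which the algebraic operations close.
\end{abstract}

\section{Introduction}

The chiral observables of a two-dimensional conformal field theory are usually described on a line or a circle, rather than on the spacetime where the theory is defined. In Minkowski space one passes between the two descriptions by dropping a null coordinate. On a general globally hyperbolic spacetime, and for algebras large enough to contain Wick polynomials, the passage needs an argument.

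For the massless scalar field, such an argument was given by Crawford, Rejzner and Vicedo \cite{CRV} (see also \cite{Cra}), within perturbative algebraic quantum field theory (pAQFT). They attach a classical and a quantum chiral algebra to each Cauchy surface $\Sigma$ of a spacetime $\M$. Their main theorem \cite[\S3.2 and \S4.1]{CRV} says that these embed into the corresponding algebras of $\M$, and that on-shell the embeddings are natural with respect to conformally admissible maps. They then show that the construction does not depend on $\Sigma$ \cite[\S5.3]{CRV}.

The obstacle is that the current, restricted to $\Sigma$, is too singular to be an observable of the full theory. The remedy of \cite{CRV} is to smear it along light rays, over a slab $|t|\le\epsilon$ of flat spacetime. To carry this over to $\M$, they embed $\M$ conformally into Minkowski space or the Einstein cylinder, using the embedding theorem in \cite{BGS} and a covering argument. As the image need not contain a slab, a further lemma is used to stretch it, and the two topologies are handled separately.

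We keep the idea of smearing, but observe that the slab plays no role. The flow of a null vector field gives coordinates $(u,\tau)$ on $\M$ in which the current has the form $(Y\phi)\,du$ and the wave equation reads $\partial_\tau Y\phi=0$. The embedding is precomposition with the average
\[
  D\phi=\Big(\int\mu\,Y\phi\,d\tau\Big)du ,
\]
where $\mu$ is any weight of total mass one on each ray. On solutions the average does nothing, which gives the homomorphism property and naturality. It detects only singularities in the null direction $du$, which gives the wavefront set condition. The result is Theorems \ref{thm:classical} and \ref{thm:quantum}, which we restate in the notation of \cite{CRV} as Theorem \ref{thm:cauchy}. The maps of \cite{CRV} are special cases of ours, and no result of that paper is used.

Several of the ingredients have appeared before. Null flows and their orbit spaces were developed for chiral theories by Grant-Stuart \cite{GS}, and used by Benini, Grant-Stuart and Schenkel \cite{BGSS} to build Green's homotopies for the chiral boson. The chiral components of the Abelian current on flat spacetimes are computed in \cite{BGS}. Weights that vary from ray to ray are used for linear observables on regions of Minkowski space in \cite[\S3.1]{AHM}. Our computation of the commutator is the familiar cut-off argument for the time-slice property (compare \cite{Dim}), and our treatment of functional derivatives by duality follows Hawkins, Rejzner and Visser \cite{HRV}.

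The last of these papers also affects how the theorem must be read. It shows that the Peierls bracket of two microcausal functionals need not be continuous, so the spaces used in \cite{CRV} are not in fact closed under their operations. We prove all the identities asserted by the embedding theorem for all microcausal functionals. The same proof covers the equicausal functionals introduced in \cite{HRV}, and for these we obtain homomorphisms of genuine algebras.

\section{Chiral Configurations}

On Minkowski space $\mathbb{M}^2$, with $u=t-x$ and $v=t+x$, the wave equation says that $\partial_u\phi$ is constant on each ray $u=\mathrm{const}$. We may therefore read off its value at any point of the ray, or take any average along the ray. In this section we show that the same is true on every spacetime.

A \emph{spacetime} is a connected, oriented, time-oriented, globally hyperbolic surface of signature $(+,-)$. Morphisms are conformal embeddings that preserve both orientations and have causally convex image. The resulting category is $\mathsf{CLoc}$. Cauchy surfaces are smooth and spacelike. They exist by \cite{BS}, and each inextensible causal curve meets one exactly once. We write $\overline V_\pm\subset T^*\M$ for the closed future and past cones, $P=-\Box$ for the wave operator, and $E=E^R-E^A$ for the difference of its retarded and advanced Green operators. Smooth functions and test functions are denoted by $\fE$ and $\fD$.

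Let $\Pi_\ell$ be the projection onto the covectors that annihilate the right-moving null direction, along those that annihilate the left-moving one. With the convention $*dt=dx$, $*dx=dt$, we have $\Pi_\ell=\frac12(1-*)$. The \emph{chiral current} is $j\phi=\Pi_\ell\,d\phi$, which on $\mathbb{M}^2$ is $\partial_u\phi\,du$. Since $d{*d\phi}=\Box\phi\,dV$,
\begin{equation}\label{eq:dj}
  d(j\phi)=\tfrac12\,P\phi\,dV .
\end{equation}
The anti-chiral case follows from the chiral one by reversing the orientation.

\subsection{The Space of Null Geodesics}

Let $\M_\ell$ be the set of inextensible right-moving null geodesics, taken up to parametrisation. Let $\pi:\M\to\M_\ell$ send a point to the geodesic through it.

\begin{lemma}\label{lem:flow}
The set $\M_\ell$ is a $1$-manifold in a unique way that makes $\pi$ a submersion, and it can be oriented so that $\pi^*$ sends positive covectors into $\overline V_+$. For each Cauchy surface $\Sigma$ there is a diffeomorphism
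\[
  (\pi,\tau):\M\to\M_\ell\times\R
\]
with $\Sigma=\{\tau=0\}$ and $\partial_\tau$ future-directed. Every morphism $\chi:\M\to\widetilde\M$ induces an oriented embedding $\chi_\ell:\M_\ell\to\widetilde\M_\ell$ with $\chi_\ell\pi=\widetilde\pi\chi$.
\end{lemma}

\begin{proof}
Let $X$ be the future-directed, right-moving null vector field that has unit length for some complete Riemannian metric. Then $X$ is complete. Its integral curves are inextensible, because $X$ has no zeros, and in two dimensions a null curve is a geodesic up to parametrisation. Each integral curve meets $\Sigma$ exactly once, so the flow of $X$ gives a bijection $\Sigma\times\R\to\M$. This is a diffeomorphism, since $X$ is transverse to $\Sigma$. It identifies $\M_\ell$ with $\Sigma$ and defines $\tau$. Uniqueness holds because a surjective submersion determines the smooth structure of its target.

The pullback by $\pi$ of a non-zero covector annihilates $X$, so it is null. By continuity it stays in the same cone $\overline V_\pm$ along the whole geodesic, which defines the orientation.

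A morphism maps right-moving null curves to right-moving null curves, so it descends to a smooth map $\chi_\ell$. Since $\chi^*$ preserves $\overline V_+\setminus0$, this map is an oriented local diffeomorphism. If $\chi(p)$ and $\chi(q)$ lie on one right-moving null geodesic, then by causal convexity the segment between them lies in $\chi(\M)$. Hence $\pi(p)=\pi(q)$, and $\chi_\ell$ is injective.
\end{proof}

Fix such a $\tau$, and fix a positive one-form on $\M_\ell$, which we write as $du$ for a local coordinate $u$. Then $du\wedge d\tau$ is positively oriented. Let $Y$ be the left-moving null vector field with $du(Y)=1$. We have $j\phi=(Y\phi)\,du$, and \eqref{eq:dj} becomes
\begin{equation}\label{eq:wave}
  \tfrac12\,P\phi\,dV=-\partial_\tau(Y\phi)\,du\wedge d\tau .
\end{equation}
We call a distribution on $\M^n$ a \emph{solution} if $P$ annihilates it in each variable. Pullbacks act in each variable.

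\begin{proposition}\label{prop:descent}
For each solution $K\in\fD'(\M^n)$ there is a unique distribution $K_\ell$ on $\M_\ell^n$, a one-form in each variable, with $j^{\otimes n}K=\pi^*K_\ell$. For every morphism $\chi$ into $\M$,
\begin{equation}\label{eq:natural}
  (\chi^*K)_\ell=\chi_\ell^*K_\ell .
\end{equation}
The map $\phi\mapsto\phi_\ell$ from smooth solutions to $\Omega^1(\M_\ell)$ has a continuous linear right inverse $R$.
\end{proposition}

\begin{proof}
By \eqref{eq:wave}, each $\partial_{\tau_i}$ annihilates $Y^{\otimes n}K$. This distribution is therefore independent of the $\tau_i$ \cite[Theorem 3.1.4$'$]{Hor}, which gives $K_\ell$. Since $\chi^*$ commutes with $j$, it preserves solutions by \eqref{eq:dj}, and \eqref{eq:natural} follows from uniqueness.

Let $q:\M\to\Sigma$ slide each point along its left-moving null geodesic. This map is smooth by the mirror image of Lemma \ref{lem:flow}. For $\omega\in\Omega^1(\M_\ell)$, the form $\beta=\pi^*\omega-(\pi q)^*\omega$ is closed and pulls back to zero on $\Sigma$. Hence $\beta=d(R\omega)$, where $R\omega=\int_0^\tau\beta(\partial_\tau)\,d\tau'$. Now $j(R\omega)=\Pi_\ell\beta=\pi^*\omega$ is closed, so $R\omega$ is a solution with $(R\omega)_\ell=\omega$.
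\end{proof}

\subsection{Averaging the Current}

To extend $\phi\mapsto\phi_\ell$ to configurations that are not solutions, we average over $\tau$.

\begin{definition}
A \emph{weight} is a real function $\mu\in\fE(\M)$ such that $\int\mu(u,\tau)\,d\tau=1$ for every $u$, and $\supp\mu\cap\pi^{-1}(B)$ is compact for every compact $B\subset\M_\ell$. The associated \emph{null average} is
\[
  D:\fE(\M)\to\Omega^1(\M_\ell),\qquad
  D\phi=\Big(\int\mu\,Y\phi\,d\tau\Big)du .
\]
\end{definition}

Any test function of $\tau$ with integral one is a weight. The same formula, applied in each variable, defines $D^{\otimes n}$ on all distributions. The average of a constant is that constant, so
\begin{equation}\label{eq:onshell}
  D^{\otimes n}K=K_\ell\qquad\text{for every solution }K .
\end{equation}
This applies in particular to the kernel of $E$, whose chiral part can be found without knowing $E$ explicitly.

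\begin{proposition}\label{prop:commutator}
For $f,g\in\fD(\M_\ell)$ we have $\langle E_\ell,f\otimes g\rangle=\frac12\int_{\M_\ell}f\,dg$.
\end{proposition}

\begin{proof}
The function $\tilde g=\pi^*g$ is a solution with $\tilde g_\ell=dg$. Put $\vartheta=\int_{-\infty}^\tau\mu\,d\tau'$. Then $\vartheta\tilde g$ and $(\vartheta-1)\tilde g$ are supported in the causal future and the causal past, respectively, of the compact set $\supp\mu\cap\supp\tilde g$. Hence
\[
  h:=P(\vartheta\tilde g)=P((\vartheta-1)\tilde g)
\]
is a test function. A solution with past or future compact support vanishes \cite[Theorem 3.1.1]{BGP}. Therefore $E^Rh=\vartheta\tilde g$ and $E^Ah=(\vartheta-1)\tilde g$, so that $Eh=\tilde g$.

For $\phi\in\fD(\M)$, integration by parts and \eqref{eq:wave} give
\[
  \int_{\M_\ell}g\,D\phi
  =\int_\M\tilde g\,(\partial_\tau\vartheta)\,Y\phi\,du\wedge d\tau
  =\tfrac12\int_\M\vartheta\tilde g\,P\phi\,dV
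  =\tfrac12\int_\M h\phi\,dV .
\]
Thus the transpose of $D$ sends $g$ to $\frac12h$. By \eqref{eq:onshell},
\[
  \langle E_\ell,f\otimes g\rangle=\int f\,DED^tg=\tfrac12\int f\,D\tilde g=\tfrac12\int f\,dg .\qedhere
\]
\end{proof}

\section{The Classical Embedding}

We can now turn to observables. The chiral theory and the full theory are defined in the same way, so we introduce them together and then show that precomposition with $D$ takes one into the other.

\subsection{Functionals and Wavefront Sets}

Let $Z$ be either a spacetime $\M$ or a connected oriented $1$-manifold $\I$. In each case we have a configuration space $\fC(Z)$, closed cones $C_\pm\subset T^*Z$ and a commutator function $E_Z$:
\[
\begin{array}{lll}
  \fC(\M)=\fE(\M), & C_\pm=\overline V_\pm, & E_\M=E,\\[3pt]
  \fC(\I)=\Omega^1(\I), & C_\pm=\{k\,du:\pm k\ge0\}, & \langle E_\I,f\otimes g\rangle=\tfrac12\int_\I f\,dg .
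\end{array}
\]

For a set of sign patterns $A\subseteq\{+,-\}^n$, let $\Gamma_A$ consist of the non-zero covectors in $\bigcup_{\sigma\in A}C_{\sigma_1}\times\dots\times C_{\sigma_n}$. Let $\fD'_A(Z^n)$ be the space of distributional configurations in $n$ variables whose wavefront set lies in $\Gamma_A$. We give it the \emph{normal topology}. This is defined by the strong seminorms of $\fD'$ together with
\begin{equation}\label{eq:seminorm}
  \sup_{k\in Q}\,(1+|k|)^N\,|\widehat{fK}(k)| ,
\end{equation}
where $f$ is a test function supported in a chart and $Q$ is a closed cone such that $\supp f\times Q$ misses $\Gamma_A$. We use two general facts, valid for any closed cone $\Gamma$. Both are recalled for manifolds in \cite[\S2.3]{HRV}.

\begin{itemize}
\item[(D)] Smooth sections are dense in $\fD'_\Gamma$. A compactly supported distribution $T$ extends to a continuous functional on $\fD'_\Gamma$ if and only if $\WF(T)\cap(-\Gamma)=\emptyset$, and the extension is H\"ormander's pairing \cite[Proposition 7]{DB}.
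\item[(T)] The tensor product with a fixed smooth section is a continuous map $\fD'_\Gamma\to\fD'_{\Gamma\times0}$ \cite[Theorem 4.6]{BDH}.
\end{itemize}

\begin{definition}
Let $A_n=\{(+,\dots,+),(-,\dots,-)\}$. A Bastiani smooth functional $F$ on $\fC(Z)$ is \emph{microcausal} if $\WF(F^{(n)}[\phi])\cap\Gamma_{A_n}=\emptyset$ for all $n$ and $\phi$. By (D), this says that each $F^{(n)}[\phi]$ is continuous on $\fD'_{A_n}(Z^n)$.

It is \emph{equicausal} \cite[Definition 5.1]{HRV} if, in addition, the functionals $F^{(n)}[\phi]$ are equicontinuous on that space as $\phi$ ranges over any compact set. We also require an equicausal functional to depend only on the restriction of $\phi$ to some compact subset of $Z$.
\end{definition}

Let $F$ and $G$ be microcausal. A covector in $\WF(F^{(n)}[\phi]\otimes G^{(n)}[\phi])$ has a non-zero half lying in the wavefront set of the corresponding factor \cite[Theorem 8.2.9]{Hor}. It is therefore not in $\Gamma_{A_n\times A_n}$, and by (D) we may pair this tensor product with any $K\in\fD'_{A_n\times A_n}(Z^{2n})$. The wavefront set of $E_Z$ lies in $(C_+\times C_-)\cup(C_-\times C_+)$, so in particular we have the bracket
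\[
  \{F,G\}[\phi]=\big\langle E_Z,F^{(1)}[\phi]\otimes G^{(1)}[\phi]\big\rangle .
\]

\begin{remark}\label{rem:closure}
The failure of closure found in \cite{HRV} also occurs in the chiral theory, as the following adaptation shows. Take $\I=\R/2\pi\mathbb{Z}$ and $a_k(y)=a(k^2(y-1/k))$ for $k\ge1$, where $a$ is a bump function supported in $[-\frac18,\frac18]$ with $a(0)=1$. Put
\[
  F[\omega]=\sum_ka_k\big(\textstyle\oint\omega\big)\oint\cos(ku)\,\omega ,
\]
and define $G$ in the same way with $\sin$. These functionals are smooth, because Fourier coefficients decay rapidly. The $a_k$ have disjoint supports, so at each $\omega$ at most one term contributes to the derivatives, which are therefore smooth kernels. However, $\{F,G\}[\omega]=\frac\pi2\sum_kk\,a_k(\oint\omega)^2$ is unbounded near $\omega=0$.
\end{remark}

From now on $\fF(Z)$ stands for either of the two classes, and our statements apply to both unless we say otherwise. We write $\fP(Z)$ for $\fF(Z)$ with its pointwise product and bracket. A \emph{homomorphism} is a linear map that intertwines the operations, where in the microcausal case the result of an operation is regarded simply as a function on $\fC(Z)$. Closure in the equicausal case is proved in Proposition \ref{prop:closure}, and is not needed before then.

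\subsection{Comparison with the Full Theory}

Only one analytic property of the null average matters.

\begin{definition}
A continuous real linear map $L:\fC(Z)\to\fC(Z')$ is \emph{cone-preserving} if the following hold.
\begin{itemize}
\item[(a)] On any compact set, $L\phi$ is determined by the restriction of $\phi$ to some compact set.
\item[(b)] The powers $L^{\otimes n}$ extend to all distributions, compatibly with tensor products, and map $\fD'_A(Z^n)$ continuously into $\fD'_A(Z'^n)$ for all $n$ and $A$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:transfer}
If $L$ is cone-preserving, then $L^*F:=F\circ L$ defines a map $\fF(Z')\to\fF(Z)$. For $F,G\in\fF(Z')$ and $K\in\fD'_{A_n\times A_n}(Z^{2n})$,
\begin{equation}\label{eq:transfer}
  \big\langle K,(L^*F)^{(n)}[\phi]\otimes(L^*G)^{(n)}[\phi]\big\rangle
  =\big\langle L^{\otimes2n}K,F^{(n)}[L\phi]\otimes G^{(n)}[L\phi]\big\rangle .
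\end{equation}
\end{lemma}

\begin{proof}
The chain rule gives $(L^*F)^{(n)}[\phi]=F^{(n)}[L\phi]\circ L^{\otimes n}$. Continuity and equicontinuity survive composition with a continuous map, and $L$ sends compact sets to compact sets. Together with (a), this proves the first claim. The two sides of \eqref{eq:transfer} are continuous in $K$ and agree when $K$ is smooth, so they agree by density.
\end{proof}

For example, pullback along an oriented embedding $\rho:\I\to\mathcal{J}$ is restriction to an open subset. It is therefore cone-preserving, and $\rho^*E_{\mathcal J}=E_\I$. Thus $\rho_*F:=F\circ\rho^*$ is a homomorphism $\fP(\I)\to\fP(\mathcal J)$, which is injective because $\rho^*$ has dense range. This makes the chiral theory a functor on oriented $1$-manifolds.

\begin{proposition}\label{prop:cone}
The null average $D$ is cone-preserving.
\end{proposition}

\begin{proof}
Continuity on smooth functions, condition (a) and compatibility with tensor products are clear from the formula for $D$ and the support condition on $\mu$. So is continuity for the strong seminorms, since $f\mapsto\mu^{\otimes n}\pi^*f$ takes bounded sets of test functions to bounded sets.

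It remains to bound \eqref{eq:seminorm}. Let $(f,Q)$ be an allowed pair for $\fD'_A(\M_\ell^n)$ in a chart $(u_1,\dots,u_n)$. Integrating over the $\tau_i$ sets the dual variables to zero, so
\[
  \widehat{f\,D^{\otimes n}K}(k)
  =\widehat{f\mu^{\otimes n}\,Y^{\otimes n}K}(k,0)
  =\sum_bk^b\,\widehat{f_bK}(k,0) .
\]
The last step is the Leibniz rule. The sum is finite, and the $f_b$ are test functions supported in $\supp(f\mu^{\otimes n})$. The $i$th component of the covector $(k,0)$ is $k_i\,du_i$, which by Lemma \ref{lem:flow} lies in $\overline V_\pm$ exactly when $\pm k_i\ge0$. Hence each $(f_b,Q\times\{0\})$ is an allowed pair for $\fD'_A(\M^n)$. Every seminorm \eqref{eq:seminorm} of $D^{\otimes n}K$ is thus bounded by finitely many seminorms of $K$, which proves both the wavefront set inclusion and continuity.
\end{proof}

In the full theory a morphism acts by $\chi_*F=F\circ\chi^*$. The on-shell theory $\fP_{\mathrm{on}}$ is obtained by identifying functionals that agree on solutions \cite{CRV1}.

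\begin{theorem}\label{thm:classical}
For every spacetime and every weight, $D^*:\fP(\M_\ell)\to\fP(\M)$ is an injective homomorphism. The induced map to $\fP_{\mathrm{on}}(\M)$ is still injective, is independent of all choices, and is natural in $\M\in\mathsf{CLoc}$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:cone} and Lemma \ref{lem:transfer}, $D^*$ maps $\fF(\M_\ell)$ into $\fF(\M)$. It clearly preserves pointwise products. It preserves brackets by \eqref{eq:transfer}, because $D^{\otimes2}E=E_\ell=E_{\M_\ell}$ by \eqref{eq:onshell} and Proposition \ref{prop:commutator}.

On a solution $\phi$ we have $D^*F[\phi]=F[\phi_\ell]$, which involves no choices. It determines $F$, since $\phi\mapsto\phi_\ell$ is surjective. Finally, let $\chi:\M\to\widetilde\M$ be a morphism, $\widetilde D$ any null average on $\widetilde\M$, and $\phi$ a solution on $\widetilde\M$. By \eqref{eq:natural},
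\[
  (\chi_*D^*F)[\phi]=F[(\chi^*\phi)_\ell]=F[\chi_\ell^*\phi_\ell]=(\widetilde D^*\chi_{\ell*}F)[\phi].\qedhere
\]
\end{proof}

\section{The Quantum Embedding}

Quantisation replaces $E$ by a Hadamard distribution. As this is again a solution, no new estimate is required.

\subsection{Star Products}

Let $\Had(Z)$ be the set of distributions $W$ on $Z^2$ such that $\WF(W)\subseteq C_+\times C_-$ and $W-\frac i2E_Z$ is real and symmetric. On a spacetime we also require $W$ to be a solution. These are the usual Hadamard distributions, with the sign in the Fourier transform chosen accordingly. The difference $h$ of two elements of $\Had(Z)$ is smooth, since by symmetry its wavefront set lies in both $C_+\times C_-$ and $C_-\times C_+$. For $F,G\in\fF(Z)[[\hbar]]$, put
\[
  F\star_WG=\sum_{n\ge0}\frac{\hbar^n}{n!}\big\langle W^{\otimes n},F^{(n)}\otimes G^{(n)}\big\rangle,
  \qquad
  \alpha_hF=\sum_{n\ge0}\frac{\hbar^n}{2^nn!}\big\langle h^{\otimes n},F^{(2n)}\big\rangle .
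\]
In the first formula, the first argument of each $W$ is paired with $F$, so that $W^{\otimes n}\in\fD'_{A_n\times A_n}$. In the second, the $m$th derivative of $\langle h^{\otimes n},F^{(2n)}\rangle$ is $F^{(2n+m)}$ composed with $K\mapsto h^{\otimes n}\otimes K$. By (T), $\alpha_h$ therefore preserves $\fF(Z)[[\hbar]]$. The binomial theorem gives $\alpha_h\alpha_{h'}=\alpha_{h+h'}$.

\begin{definition}
The quantum algebra $\fA(Z)$ consists of the families $(F_W)_{W\in\Had(Z)}$ in $\fF(Z)[[\hbar]]$ with $F_{W'}=\alpha_{W'-W}F_W$. The product is $(F\star G)_W=F_W\star_WG_W$, and the involution is complex conjugation.
\end{definition}

A family is determined by any one of its members, so imposing positivity on $W$ would not change $\fA(Z)$. A morphism of spacetimes acts by $(\chi_*F)_W=F_{\chi^*W}\circ\chi^*$, and $\fA_{\mathrm{on}}$ is again obtained by identifying functionals that agree on solutions. We refer to \cite{CRV1} for these standard constructions of the full theory, including the existence of Hadamard distributions. By Lemma \ref{lem:transfer} and the chain rule, the same formula defines a homomorphism $\rho_*$ for each oriented embedding $\rho$ of $1$-manifolds.

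\begin{lemma}\label{lem:had}
The map $W\mapsto W_\ell$ sends $\Had(\M)$ onto $\Had(\M_\ell)$.
\end{lemma}

\begin{proof}
Since $W_\ell=D^{\otimes2}W$, Propositions \ref{prop:commutator} and \ref{prop:cone} show that $W_\ell\in\Had(\M_\ell)$. Any other element of $\Had(\M_\ell)$ is $W_\ell+h$ with $h$ smooth, real and symmetric, and is the image of $W+R^{\otimes2}h$.
\end{proof}

\begin{theorem}\label{thm:quantum}
For every spacetime and every weight, the formula $(\theta F)_W=D^*F_{W_\ell}$ defines an injective unital $*$-homomorphism $\theta:\fA(\M_\ell)\to\fA(\M)$. The induced map to $\fA_{\mathrm{on}}(\M)$ is still injective, is independent of all choices, and is natural in $\M\in\mathsf{CLoc}$.
\end{theorem}

\begin{proof}
By \eqref{eq:onshell} and the chain rule, $\alpha_{W'-W}D^*=D^*\alpha_{W'_\ell-W_\ell}$, so $\theta F$ is a compatible family. Taking $K=W^{\otimes n}$ in \eqref{eq:transfer} gives
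\begin{equation}\label{eq:star}
  D^*F\star_WD^*G=D^*(F\star_{W_\ell}G),\qquad F,G\in\fF(\M_\ell)[[\hbar]].
\end{equation}
The unit and complex conjugation are clearly preserved.

On a solution we have $(\theta F)_W[\phi]=F_{W_\ell}[\phi_\ell]$, which involves no choices and determines $F$. For a morphism $\chi:\M\to\widetilde\M$, take $W\in\Had(\widetilde\M)$ and a solution $\phi$ on $\widetilde\M$. Applying \eqref{eq:natural} to both, we find
\[
  (\chi_*\theta F)_W[\phi]=F_{\chi_\ell^*W_\ell}[\chi_\ell^*\phi_\ell]=(\widetilde\theta\,\chi_{\ell*}F)_W[\phi].\qedhere
\]
\end{proof}

\subsection{Closure of the Chiral Algebras}

The embeddings are now established. As a by-product, they show that the chiral operations close on equicausal functionals.

We use the corresponding fact for a spacetime. There, the equicausal functionals are closed under the pointwise product, the bracket and the coefficients of $\star_W$ \cite[\S7]{HRV}. These operations obey the usual identities \cite[Chapters 4 and 5]{Rej}: $\fP(\M)$ is a Poisson algebra, $\star_W$ defines an associative $*$-algebra, and $\alpha_{W'-W}$ intertwines $\star_W$ with $\star_{W'}$.

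\begin{proposition}\label{prop:closure}
For the equicausal class, $\fP(\I)$ is a Poisson algebra and $\fA(\I)$ is an associative $*$-algebra.
\end{proposition}

\begin{proof}
Identify $\I$ with $\R$ or $\R/2\pi\mathbb{Z}$. Then $\I=\M_\ell$, where $\M$ is Minkowski space or the Einstein cylinder and $u=t-x$. Take $\tau=t$, so that $Y=\partial_u+\frac12\partial_\tau$, and let $\mu$ be an even function of $\tau$. Define $S:\Omega^1(\I)\to\fE(\M)$ by $S(\psi\,du)=2\tau\psi(u)$. This map is cone-preserving by (T). Since $YS(\psi\,du)=\psi+2\tau\psi'$, we have $DS=\mathrm{id}$. Hence \eqref{eq:star} gives
\[
  F\star_{W_\ell}G=S^*\big(D^*F\star_WD^*G\big),
\]
whose coefficients are equicausal by Lemma \ref{lem:transfer}. The same argument applies to the bracket and the pointwise product. By Lemma \ref{lem:had}, every element of $\Had(\I)$ is of the form $W_\ell$, so all the identities are inherited from $\M$ through the injective map $D^*$.
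\end{proof}

\section{Comparison with the Algebras on Cauchy Surfaces}

It remains to translate our results into the language of \cite{CRV}. There one works with the category $\mathsf{CCauchy}$ of pairs $(\Sigma,\M)$. Its morphisms are the $\mathsf{CLoc}$ morphisms $\chi$ that restrict to an oriented embedding $\rho:\Sigma\to\widetilde\Sigma$, and $\Pi_2$ denotes the functor that forgets $\Sigma$.

The chiral configurations in that setting are functions on $\Sigma$, and the chiral derivative is $\partial_\Sigma=-{*_\Sigma}\,i_\Sigma^*\,j$, where $i_\Sigma$ is the inclusion. The algebras $\fP_\ell(\Sigma,\M)$ and $\fA_\ell(\Sigma,\M)$ are defined by the same wavefront set condition and the same formulae as above. They use the kernels $\partial_\Sigma^{\otimes2}E$ and $\partial_\Sigma^{\otimes2}W$, and families are indexed by $W\in\Had(\M)$. Morphisms act through the weighted pullback $\rho^*_{(1)}=*_\Sigma\,\rho^*\,*_{\widetilde\Sigma}^{-1}$. The two settings are related by the isomorphism
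\[
  \kappa_\Sigma=-{*_\Sigma}\,(\pi|_\Sigma)^*:\Omega^1(\M_\ell)\to\fE(\Sigma).
\]

\begin{theorem}\label{thm:cauchy}
For every $(\Sigma,\M)\in\mathsf{CCauchy}$ and every weight $\mu$, precomposition with $\partial_{\Sigma,\mu}:=\kappa_\Sigma D$ defines injective homomorphisms
\[
  \fP_\ell(\Sigma,\M)\to\fP(\M),\qquad\fA_\ell(\Sigma,\M)\to\fA(\M).
\]
On-shell, they remain injective, do not depend on $\mu$, and form natural transformations
\[
  \fP_\ell\Rightarrow\fP_{\mathrm{on}}\circ\Pi_2,\qquad\fA_\ell\Rightarrow\fA_{\mathrm{on}}\circ\Pi_2 .
\]
They factor through natural isomorphisms $\fP_\ell(\Sigma,\M)\cong\fP(\M_\ell)$ and $\fA_\ell(\Sigma,\M)\cong\fA(\M_\ell)$. In particular, their on-shell images do not depend on $\Sigma$.
\end{theorem}

\begin{proof}
In coordinates, $\kappa_\Sigma$ is pullback by a diffeomorphism followed by multiplication by a nowhere vanishing function. The definition of $\fF$ is symmetric in the two cones, so $F\mapsto F\circ\kappa_\Sigma$ identifies the two spaces of functionals.

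For a solution $K$, restricting $j^{\otimes n}K=\pi^*K_\ell$ to $\Sigma^n$ gives $\partial_\Sigma^{\otimes n}K=\kappa_\Sigma^{\otimes n}K_\ell$. Hence the brackets, the star products and the maps $\alpha_h$ correspond. The members of a compatible family indexed by $W\in\Had(\M)$ depend only on $W_\ell$, so the families correspond by Lemma \ref{lem:had}.

Finally, $\chi_\ell\circ\pi|_\Sigma=\widetilde\pi|_{\widetilde\Sigma}\circ\rho$ gives $\kappa_\Sigma\chi_\ell^*=\rho^*_{(1)}\kappa_{\widetilde\Sigma}$, so these isomorphisms are natural. Composing them with the maps of Theorems \ref{thm:classical} and \ref{thm:quantum} proves the result.
\end{proof}

\begin{remark}
The regularised derivatives $\partial_{\Sigma,\epsilon}$ of \cite{CRV} are among the maps $\partial_{\Sigma,\mu}$. They are built from an embedding $\chi$ of $\M$ into a flat spacetime, whose image contains the slab $|t|\le\epsilon$. They average the current along each ray against a bump function $\delta_\epsilon(t)\,dt$, supported in that slab and normalised to mass one. This is the null average with weight $\mu=\delta_\epsilon(t\circ\chi)\,\partial_\tau(t\circ\chi)$.
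\end{remark}

\begin{remark}
We also recover the model independent formulation of \cite[\S5]{CRV}. It asks for a homomorphism $N(i):\fA(\I)\to\fA_{\mathrm{on}}(\M)$ for each oriented embedding $i:\I\to\M_\ell$, compatible with commuting squares $\chi_\ell\circ i=i'\circ\rho$. Put $N(i)=\theta\circ i_*$. By Theorem \ref{thm:quantum},
\[
  \chi_*N(i)=\widetilde\theta\,\chi_{\ell*}\,i_*=N(i')\,\rho_* .
\]
The classical case is the same, with $D^*$ in place of $\theta$.
\end{remark}

\section*{Conclusions and Outlook}

The natural embedding of the chiral algebras rests on two facts. The current of a solution is constant along null geodesics, and averaging along those geodesics respects the positive and negative frequency cones. Both can be read off in the coordinates of a null flow, so the global conformal geometry of the spacetime does not enter.

Proposition \ref{prop:cone} uses nothing about $Y$ except that it is a differential operator. We therefore expect the same method to apply to other free fields with a component that is constant along null geodesics, such as the massless Dirac field.

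\end{document}
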